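# A short proof of the Gaussian limit for M/G/1 externalities, without tightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobovic and Mandjes proved that the externalities process of the FCFS M/G/1 queue is an integrated compound Poisson process and that, after normalization, it converges to an integrated Wiener process. We prove both statements in about a page. The representation follows from one identity for the reflected workload. An elementary inequality then reduces the functional limit theorem, on the whole half-line, to a one-dimensional central limit theorem. No invariance principle, tightness criterion or maximal inequality is used. The proof works under a weaker hypothesis, which we show to be necessary, and the same inequality gives an explicit error bound.

## 1. The theorem

Customers arrive at the points $T_1<T_2<\cdots$ of a Poisson process of rate $\lambda$. Their service demands are i.i.d., nonnegative and independent of the arrivals, and the load $\rho$ is less than $1$. Let $J(t)$ be the work that arrives in $(0,t]$, and put
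$$X(t)=J(t)-t,\qquad L(t)=-\inf_{0\le s\le t}X(s).$$
The workload started from $v\ge0$ is the reflection of $v+X$ at the origin:
$$Q_v(t)=v+X(t)+(L(t)-v)^+=X(t)+\max\{v,L(t)\}.\tag{1}$$
The *externalities process* is
$$E_v(x)=\sum_{i\ge1}\big[Q_{v+x}(T_i)-Q_v(T_i)\big],\qquad x\ge0.$$
It is the total extra waiting caused, under first-come first-served, by adding $x$ units of work at time $0$.

Let $N$ be the number of customers served in an ordinary busy period, and let $\eta_k=\mathbb EN^k$. When $\eta_2<\infty$, put
$$\sigma=\sqrt{\lambda\eta_2},\qquad \hat E_v(x)=\frac{E_v(x)-\mathbb EE_v(x)}{\sigma},\qquad H_v(x)=\int_0^xW(v+y)\,dy,$$
where $W$ is a standard Wiener process. Write $\xi=N/\sigma$, so that $\lambda\,\mathbb E\xi^2=1$, and define
$$\varepsilon=\lambda\,\mathbb E\xi^3=\frac{\eta_3}{\sqrt{\lambda\eta_2^3}},\qquad \ell=\lambda\,\mathbb E\min\{\xi^2,\xi^3\}\le\varepsilon .$$
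In a sequence of queues, all these quantities carry an index $n$.

**Theorem.**

**(a)** *On the probability space of the queue there is a compound Poisson process $S$, with rate $\lambda$ and jumps distributed as $N$, such that*
$$E_v(x)=\int_0^xS(v+y)\,dy\qquad\text{for all }v,x\ge0.$$
*In particular, $E_v$ is convex, with right derivative $S(v+\cdot)$.*

**(b)** *Fix $v\ge0$ and take a sequence of queues with $\rho_n<1$ and $\eta_{2,n}<\infty$. If $\varepsilon_n\to0$, or merely $\ell_n\to0$, then $\hat E_v^{(n)}\Rightarrow H_v$ in $D[0,\infty)$ with the topology of uniform convergence on compact sets.*

## 2. Earlier work and what is new

**Known results.** Haviv and Ritov [HR] computed the mean externality for a stationary initial workload. Part (a) is Theorem 1 and Corollary 2 of Jacobovic and Mandjes [JM], in the numbering of the arXiv version. Their Theorem 4 gives the conclusion of (b) when $\lambda_n\to\infty$, $\rho_n<1$ eventually, and $\varepsilon_n\to0$. After discarding finitely many terms, it is contained in (b). Jacobovic, Levering and Boxma [JLB] obtain a decomposition and a functional limit theorem in a joint study of FCFS and preemptive LCFS.

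**Known proofs.** In [JM], the identity underlying (a) is read from a picture of two coupled workloads. For (b), the authors first prove an invariance principle for $S$ itself. This takes a multivariate central limit theorem, an estimate for small increments, and a functional limit theorem for processes with independent increments [P, Theorem V.19]. They then pass to the integral using an almost sure representation theorem, and to the half-line using [P, Theorem V.23].

The shortest other route I know is the one Kella and Mandjes [KM, Section 5] take for a related area process. They quote Skorokhod's theorem [S] that convergence of Lévy processes at one time implies convergence of their paths. That citation contains the functional part of the problem. A textbook alternative would combine finite-dimensional convergence, a moment criterion for tightness and Prokhorov's theorem.

**What is new.** The main contribution is the proof of (b). All of the functional machinery above is replaced by inequality (3) below, which follows from Fubini's theorem, Cauchy–Schwarz and the triangle inequality. We never prove or use an invariance principle for $S$, so [JM, Theorem 5] is not needed. We use only three facts about weak convergence:

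1. Lévy's continuity theorem on $\mathbb R$.
2. Convergence in law on $\mathbb R$ implies almost everywhere convergence of the quantile functions.
3. Weak convergence in a metric space can be tested on bounded Lipschitz functions, which is part of the portmanteau theorem.

Section 4 adds two results that are not in [JM]: the condition $\ell_n\to0$ is necessary, and the approximation error is at most $3((1+v)\varepsilon)^{1/3}$.

**Credit for the ideas.** Step 1 is the customer-counting version of the change of variable by $L$ that [KM] use for areas. Approximating a process on a fixed grid goes back at least to Erdős and Kac [EK]. That integral functionals need less than an invariance principle is a classical observation; see Grinblat [G] and Cremers and Kadelka [CK]. Discretization is used to obtain functional rates in, for example, [HDC].

## 3. Proof of the theorem

### Step 1. The representation

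By (1), for every $t$,
$$Q_{v+x}(t)-Q_v(t)=\max\{v+x,L(t)\}-\max\{v,L(t)\}=\int_0^x\mathbf 1\{L(t)\le v+y\}\,dy.$$
Summing over the arrival times gives
$$E_v(x)=\int_0^xS(v+y)\,dy,\qquad\text{where } S(y)=\#\{i:L(T_i)\le y\}.$$

It remains to identify the law of $S$. Work present equals work arrived minus time spent serving, and $Q_0(t)=J(t)-(t-L(t))$. So $L(t)$ is the cumulative idle time of the initially empty queue.

That queue alternates between idle periods, of lengths $I_1,I_2,\dots$, and busy periods, serving $N_1,N_2,\dots$ customers. The busy periods are almost surely finite because $X(t)/t\to\rho-1<0$. By the strong Markov property of the Poisson input, all the $I_k$ and $N_k$ are independent, with $I_k\sim\mathrm{Exp}(\lambda)$ and $N_k$ distributed as $N$.

Every customer of the $k$th busy period has $L(T_i)=A_k:=I_1+\dots+I_k$. Hence
$$S(y)=\sum_{k\ge1}N_k\,\mathbf 1\{A_k\le y\},$$
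which is the required compound Poisson process. It is nondecreasing and right-continuous, so (a) is proved.

### Step 2. Reduction to one dimension

On $D[0,\infty)$, uniform convergence on compact sets is induced by the metric
$$d(f,g)=\int_0^\infty e^{-r}\min\Big\{1,\sup_{x\le r}|f(x)-g(x)|\Big\}\,dr .$$
For processes $G,G'$ with continuous paths, let
$$\Delta(G,G')=\sup_F\big|\mathbb EF(G)-\mathbb EF(G')\big|,$$
where $F$ ranges over the $1$-Lipschitz functions on $(C[0,\infty),d)$. These functions are bounded, since $d\le1$. The distance $\Delta$ depends only on the two laws and satisfies the triangle inequality. It is at most $\mathbb E\,d(G,G')$ under any coupling.

For a càdlàg function $z$, put $\Phi z(x)=\int_0^xz(v+y)\,dy$. Thus $H_v=\Phi W$.

**Lemma.** *Let $Z$ be a càdlàg process with stationary independent increments, with $\mathbb EZ(t)=0$ and $\mathbb EZ(t)^2=t$. Fix $h>0$. Let $q_Z$ and $q_W$ be the quantile functions of $Z(h)$ and $W(h)$, and put $w(h)=\int_0^1|q_Z(u)-q_W(u)|\,du$. Then $\Delta(\Phi Z,\Phi W)\le 2\sqrt h+(1+v)\,w(h)/h$.*

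*Proof.* Let $Y,Y'$ be càdlàg processes on one probability space. We have
$$\sup_{x\le r}|\Phi Y(x)-\Phi Y'(x)|\le\int_0^r|Y(v+y)-Y'(v+y)|\,dy.$$
Integrating against $e^{-r}dr$ and taking expectations gives
$$\Delta(\Phi Y,\Phi Y')\le\int_0^\infty e^{-y}\,\mathbb E|Y(v+y)-Y'(v+y)|\,dy.\tag{2}$$

Freeze the two processes on a grid: $Z^h(t)=Z(h\lfloor t/h\rfloor)$ and $W^h(t)=W(h\lfloor t/h\rfloor)$. By Cauchy–Schwarz, $\mathbb E|Z(t)-Z^h(t)|\le\sqrt h$, and likewise for $W$. So (2) gives
$$\Delta(\Phi Z,\Phi Z^h)\le\sqrt h,\qquad\Delta(\Phi W,\Phi W^h)\le\sqrt h.$$

The frozen processes are random walks. With $U_1,U_2,\dots$ i.i.d. uniform on $(0,1)$, they can be realized as
$$t\mapsto\sum_{1\le j\le t/h}q_Z(U_j)\qquad\text{and}\qquad t\mapsto\sum_{1\le j\le t/h}q_W(U_j).$$
The mean distance between these sums at time $t$ is at most $t\,w(h)/h$. Since $\int_0^\infty e^{-y}(v+y)\,dy=1+v$, inequality (2) gives $\Delta(\Phi Z^h,\Phi W^h)\le(1+v)\,w(h)/h$. Adding the three bounds,
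$$\Delta(\Phi Z,\Phi W)\le 2\sqrt h+(1+v)\,\frac{w(h)}h.\qquad\square\tag{3}$$

### Step 3. The one-dimensional limit

Put $Z(t)=(S(t)-\lambda\eta_1t)/\sigma$. This process satisfies the hypotheses of the lemma. By (a) and Fubini's theorem, $\hat E_v=\Phi Z$.

Since $S$ is compound Poisson,
$$\mathbb Ee^{i\theta Z(h)}=e^{h\psi(\theta)},\qquad\psi(\theta)=\lambda\,\mathbb E\big[e^{i\theta\xi}-1-i\theta\xi\big].$$
Taylor's bound $|e^{is}-1-is+s^2/2|\le\min\{s^2,|s|^3\}$ and the identity $\lambda\,\mathbb E\xi^2=1$ give
$$|\psi(\theta)+\theta^2/2|\le(\theta^2+|\theta|^3)\,\ell .$$

Now suppose $\ell_n\to0$, and fix $h>0$. By Lévy's continuity theorem, $Z_n(h)\Rightarrow W(h)$. So $q_{Z_n}-q_W\to0$ almost everywhere on $(0,1)$. These differences have $L^2$ norm at most $2\sqrt h$, so they are uniformly integrable, and therefore $w_n(h)\to0$. By (3),
$$\limsup_{n\to\infty}\Delta(\hat E_v^{(n)},H_v)\le2\sqrt h .$$

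Since $h$ is arbitrary, $\Delta(\hat E^{(n)}_v,H_v)\to0$. By the portmanteau theorem, $\hat E_v^{(n)}\Rightarrow H_v$ in $(C[0,\infty),d)$. A bounded continuous function on $(D[0,\infty),d)$ restricts to one on $(C[0,\infty),d)$, so the convergence also holds in $D[0,\infty)$. This proves (b). $\blacksquare$

## 4. Complements

The proof above uses nothing from this section.

### 4.1 The derivative and the finite-dimensional laws

Theorem 1 of [JM] writes the right derivative of $E_v$ in terms of the queue started from $v$. By (1), that queue has cumulative idle time $(L-v)^+$. Hence $S(v+x)$ counts the customers who arrive while this idle time is at most $x$.

Let $M$ be the number of arrivals before that queue first empties. Let $I_k'$ and $N_k'$ be its subsequent idle lengths and busy-period counts. Then
$$S(v+x)=M+\sum_{k\ge1}N_k'\,\mathbf 1\{I_1'+\dots+I_k'\le x\},$$
which is their formula.

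Integrating the last display of Step 1 gives
$$E_v(x)=\sum_{k\ge1}N_k\,\kappa_x(A_k),\qquad\kappa_x(t)=\min\{x,(v+x-t)^+\}.$$
On a bounded interval, the points $A_k$ form a Poisson number of independent uniform points, with independent marks $N_k$. Write $\widetilde N(\alpha)=\mathbb Ee^{-\alpha N}$. Conditioning on the number of points shows that, for $\operatorname{Re}\alpha_j\ge0$,
$$\mathbb E\exp\Big\{-\sum_{j=1}^m\alpha_jE_v(x_j)\Big\}=\exp\Big\{\lambda\int_0^\infty\Big[\widetilde N\Big(\sum_{j=1}^m\alpha_j\kappa_{x_j}(t)\Big)-1\Big]dt\Big\}.\tag{4}$$

For $m=1$, the exponent is
$$\lambda v\,[\widetilde N(\alpha x)-1]+\lambda x\int_0^1[\widetilde N(\alpha xu)-1]\,du.$$
In the arXiv version of [JM, Theorem 3], the integrals over $u$ are printed outside the exponentials. They belong inside, because each point has its own uniform position.

### 4.2 The hypothesis is sharp

**Proposition 1.** *Suppose $\rho_n<1$ and $\eta_{2,n}<\infty$. If $\hat E_v^{(n)}(1)\Rightarrow H_v(1)$, then $\ell_n\to0$. Hence the convergence in (b) holds if and only if $\ell_n\to0$.*

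*Proof.* We follow Feller's argument for the necessity of Lindeberg's condition. The variable $H_v(1)$ is centered normal with variance $v+\frac13=\int_0^\infty\kappa_1(t)^2\,dt$.

Let $g(s)=\cos s-1+s^2/2$, which is positive for $s\ne0$. Taking absolute values in (4) and using $\lambda\,\mathbb E\xi^2=1$, we get
$$\log\big|\mathbb Ee^{i\hat E_v(1)}\big|+\tfrac12\big(v+\tfrac13\big)=\lambda\,\mathbb E\int_0^\infty g(\kappa_1(t)\xi)\,dt\ \ge\ \lambda\,\mathbb E\,\Gamma(\xi).$$
Here we kept only $t\in[v,v+1]$, and
$$\Gamma(a)=\int_0^1g(ua)\,du=\frac{\sin a}a-1+\frac{a^2}6 .$$
Along the sequence, the left side tends to $0$. So $\lambda_n\mathbb E\,\Gamma(\xi_n)\to0$.

The function $\Gamma(a)/a^2$ is continuous and positive on $(0,\infty)$ and tends to $1/6$ at infinity. For each $\delta>0$, it therefore has a lower bound $c_\delta>0$ on $[\delta,\infty)$. Splitting according to whether $\xi_n<\delta$ gives
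$$\ell_n\le\delta+\lambda_n\mathbb E\,\Gamma(\xi_n)/c_\delta .$$
Let $n\to\infty$ and then $\delta\to0$. $\square$

The condition $\ell_n\to0$ is strictly weaker than $\varepsilon_n\to0$. Take a stable queue whose service time has finite second moment and infinite third moment, and speed up both arrivals and services by a factor $n$. The law of $N$ does not change. It has $\eta_2<\infty$ by the classical busy-period moment formula. It has $\eta_3=\infty$ because $N$ exceeds the number of arrivals during the first service. So $\varepsilon_n=\infty$ for every $n$. On the other hand, $\sigma_n\to\infty$, and dominated convergence gives
$$\ell_n=\mathbb E\big[N^2\min\{1,N/\sigma_n\}\big]/\eta_2\to0.$$

### 4.3 An explicit error bound

**Proposition 2.** *For every stable queue with $\eta_3<\infty$ and every $v\ge0$,*
$$\Delta(\hat E_v,H_v)\le3\big((1+v)\,\varepsilon\big)^{1/3}.$$

*Proof.* We use the following one-dimensional bound of Peccati, Solé, Taqqu and Utzet [PSTU, Corollary 3.4]. Take a compensated Poisson measure on a Borel space, with $\sigma$-finite nonatomic intensity $\mu$, and let $\int f^2d\mu=1$. Then the integral of $f$ against this measure is within $1$-Wasserstein distance $\int|f|^3d\mu$ of the standard normal law.

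Apply this with $\mu(dt,ds)=\lambda\,dt\,\mathbb P(\xi\in ds)$ on $[0,h]\times(0,\infty)$ and $f(t,s)=s/\sqrt h$. The integral has the law of $Z(h)/\sqrt h$, and $\int|f|^3d\mu=\varepsilon/\sqrt h$.

On the real line, the $1$-Wasserstein distance equals the $L^1$ distance between quantile functions. Rescaling by $\sqrt h$ therefore gives $w(h)\le\varepsilon$ for every $h>0$. Now take $h=((1+v)\varepsilon)^{2/3}$ in (3). $\square$

We do not claim that the exponent $1/3$ is optimal.
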